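\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\Im{\mathop{\rm Im}\nolimits}
\def\artanh{\mathop{\rm artanh}\nolimits}

\begin{document}
\title{Flavor Dependent Regge Slopes without Ghosts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Filipponi and Srivastava described mesons by linear Regge trajectories whose
slopes decrease with the quark masses, and continued these trajectories into
the space-like region. We determine how far this description is compatible
with positivity and duality in a four-point amplitude. A single Veneziano
term with two different slopes always contains ghosts. We construct a dual
amplitude whose leading trajectories in the two channels have any two
prescribed slopes and any two non-integer intercepts below one, for any common
mass of the external mesons. Every partial wave at every pole is proved to be
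non-negative. The high energy behavior follows each trajectory wherever it
lies above $J=-1$. This limit cannot be lowered for intercepts below $-1$,
such as those found for charmonium and bottomonium: positivity then forces a
term falling as the inverse of the squared energy.
\end{abstract}

\section{Introduction}
In the limit of many colors, mesons are narrow and their scattering amplitudes
are sums of poles. A formula for the spectrum must then meet two demands. The
residues must come from real couplings, and the resonances of one channel must
build up those of the crossed channel. These demands link different flavors.
In $D\bar D$ scattering, for example, one channel contains the light mesons
and the other contains charmonium.

Filipponi and Srivastava \cite{FS} summarized the meson spectrum by the
trajectories
\be
\alpha(s)=0.57-\tilde m+\frac{0.9\,s}{1+0.2\,\tilde m^{3/2}},
\qquad \tilde m=m_1+m_2 ,
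\label{FS}
\ee
in GeV units. Their analysis rests on two hypotheses: each flavor has a
linear trajectory with its own slope, and this line may be continued to
$s\le0$. Our aim is to find out how much of this can hold in a consistent
amplitude.

There is an old objection to unequal slopes, going back to Mandelstam
\cite{M68}. In the Veneziano formula \cite{V68} the residue at
$\alpha_1(s)=n$ is $\prod_{i=1}^n(1+\alpha_2(t)/i)$. If
$\alpha_2'>\alpha_1'$, it grows exponentially with $n$ near the backward
direction and only as a power in the forward one. A non-negative sum of
Legendre polynomials is largest in the forward direction, so ghosts are
present. Single terms with unequal slopes were nevertheless applied to charm
\cite{KY77}. Relations among the slopes of different flavors have also been
developed \cite{K82,BG98}, while string fits keep one tension and give up
linearity \cite{SW14}.

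Recent work has produced dual amplitudes with modified spectra or couplings
\cite{CR23,HZ23,EFT24}, and general restrictions on the leading trajectory
\cite{CKSZ,BCGM}. These papers treat amplitudes with the same spectrum in the
$s$ and $t$ channels. We know of no earlier ghost-free dual amplitude with
linear leading trajectories of different slopes.

We show that such amplitudes exist for every pair of slopes. In
{\bf section two} we state the requirements and introduce an integral in which
the two slopes are independent. In {\bf section three} its negative partial
waves are shown to be smaller than those of a positive background of heavy,
low spin states. In {\bf section four} the pieces are assembled into the main
theorem, which is applied to eq.~(\ref{FS}). In {\bf section five} we find the
limit of the continuation to space-like momentum transfer. The contour
estimates are given in the appendix.

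\section{Choice of the amplitude}
\subsection{Duality and positivity}
We consider four spinless mesons of equal mass $m\ge0$ in four dimensions, with
$s+t+u=4m^2$. An amplitude $A(s,t)$ is called {\em dual} if it has the
following properties. It is meromorphic, with only simple poles at fixed real
values of $s$ or of $t$. Its residues are polynomials. At fixed $t$ it is
polynomially bounded on a sequence of growing circles in the $s$ plane, and
likewise with $s\leftrightarrow t$. By Cauchy's theorem it is then a sum over
the poles of either channel alone, with no subtraction when the growth exponent
is negative.

Near a pole in $s$ we write $A\simeq R/(s_n-s)$ and
\be
\sigma=s_n-4m^2,\qquad \nu=t-u=2t+\sigma,\qquad
R=\sum_J \hat c_J\,\sigma^JP_J(\nu/\sigma).
\ee
For a pole in $t$, the variables $s$ and $t$ are interchanged. The amplitude is
{\em ghost-free} if $\hat c_J\ge0$ at all poles of both channels. This
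definition includes poles below threshold. For $\sigma>0$ we use
$z=\nu/\sigma$ and $c_J=\sigma^J\hat c_J$. Multiplication by $\nu$ preserves
positivity, because $(2J+1)zP_J=(J+1)P_{J+1}+JP_{J-1}$. In particular, any
polynomial in $\nu$ with non-negative coefficients is a ghost-free residue.

We shall also use the subtraction
\be
D_sA=\frac{A(s,t)-A(\mu,t)}{s-\mu},\qquad \mu>4m^2,
\ee
where $\mu$ is not a pole, and the analogous $D_t$. The operation $D_s$
divides the residue at $s_n$ by $s_n-\mu$. It replaces each residue in $t$ by a
difference quotient, whose degree is lower by one. For a pole at $t>0$ the
subtraction point is $z_*=(2\mu+\sigma)/|\sigma|>1$ in the variable
$z=\nu/|\sigma|$. (The case $\sigma=0$ follows by continuity.) The Wronskian
$P_iQ_{i-1}-P_{i-1}Q_i=1/i$ of the Legendre functions gives
\be
\frac{P_J(z)-P_J(z_*)}{z-z_*}=\sum_{l<J}(2l+1)P_l(z)
\sum_{i=l+1}^{J}\frac{P_l(z_*)P_J(z_*)}{i\,P_{i-1}(z_*)P_i(z_*)} .
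\ee
The term $i=l+1$ shows that the coefficient of each $P_l(z)$ is at least one.
Thus $D_s$ preserves the positivity of such a residue. For $\sigma>0$ it
gives, more precisely,
\be
c_l^{\rm new}\ \ge\ \frac2\sigma\sum_{J>l}c_J .
\label{tail}
\ee

\subsection{An integral with two independent slopes}
Let $a,b>0$ be two slopes, $\gamma_1,\gamma_2$ real numbers, $K$ a positive
integer and $p>0$ a small parameter. We define
\be
\zeta_1=\frac{v-p}{v+p},\qquad \zeta_2=\frac{1-pv}{1+pv},\qquad
g=\frac{b-ap+(a-bp)v}{(1-p)(1+v)},
\ee
\be
x=-a\log\zeta_1-Lg,\qquad y=-b\log\zeta_2-Lg,\qquad
L=\log\frac{1+p^2}{1-p^2}.
\ee
Since $g(p)=b$ and $g(1/p)=a$, we have $y(p)=0$ and $x(1/p)=0$. Our basic
integral is
\be
B(s,t)=\int_p^{1/p}dv\;\rho(v)\,\zeta_1^{-\gamma_1}\zeta_2^{-\gamma_2}\,
e^{sx+ty},
\label{B}
\ee
with
\be
\rho(v)=\frac1{(1+v)^2}\left[\frac{v^2+v_c^2}{(v+v_c)^2}\right]^K,
\qquad v_c^2=\frac{a-bp^2}{b-ap^2},\quad v_c>0 .
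\ee
The substitution $v\to1/v$ shows that $B$ is invariant under
$(s,a,\gamma_1)\leftrightarrow(t,b,\gamma_2)$.

A factor raised to the power $s+t$ was used in \cite{HZ23} to deform the
Veneziano integral at equal slopes. Here $e^{-(s+t)Lg}$ allows the slopes to
differ. In the backward direction, where $s+t$ is fixed, the large factor in
the integrand is $(\zeta_1^{-a}\zeta_2^{b})^s$. It has modulus one on the
imaginary axis for all $a$ and $b$, which removes the exponential growth
described in the introduction. The zeros of $\rho$ lie at its stationary
points $\pm iv_c$.

The integral is continued to all $s,t$ by expanding at its two ends. The
poles in $s$ are at $as+\gamma_1-1=n=0,1,\dots$, with residues
\be
R=\frac1{2\pi ia}\oint_{v=p}dv\;\rho\,\zeta_1^{-n-1}\zeta_2^{-\gamma_2}
e^{-sLg}\,e^{ty}.
\label{res}
\ee
Since $y(p)=0$ and $y'(p)>0$, this is a polynomial in $t$ of degree $n$ with a
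positive leading coefficient.

To obtain the high energy behavior, put $X=e^{-x/a}=\zeta_1e^{Lg/a}$. This
function has exactly one zero in the right half plane. On the imaginary axis,
including infinity, $\Re g$ has a positive minimum, so that $|X|\ge X_0>1$
there. By the argument principle $v(X)$ is analytic for $|X|<X_0$, and it
equals $1/p$ only at $X=1$. Hence
\be
B=\int_0^1dX\,X^{-as-\gamma_1}(1-X)^{-bt-\gamma_2}F(X,t),
\ee
where $F$ is analytic for $|X|<X_0$, and $F(1,t)>0$ for real $t$.

Now expand $F$ to a high order at $X=1$. Each term gives an Euler beta
function. The remainder is a sum of poles in $s$ whose residues fall as a high
power of $n$ and have vanishing low moments. It therefore falls as a high power
of $s$. By Stirling's formula,
\be
B\simeq F(1,t)\,\Gamma(1-\gamma_2-bt)\,(-as)^{bt+\gamma_2-1}
\label{regge}
\ee
along every ray except the positive real axis. The same power bounds $B$ at a
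fixed distance from the poles. Together with the symmetry, this shows that $B$
is dual, with trajectories $as+\gamma_1-1$ and $bt+\gamma_2-1$.

\section{The partial wave analysis}
We begin with one prescribed trajectory $\alpha(t)$. The unit of mass is chosen
so that its slope is a large integer $b$ and $4m^2<1/2$. The intercept is
written as
\be
\alpha(0)=\gamma_2-1+d,\qquad 0<\gamma_2<1,\qquad d\le1\ \hbox{an integer}.
\ee
We fix an integer $k\ge5$. All states other than those of the prescribed family
will lie on or below the auxiliary line
\be
\alpha_0(s)=s+2-k .
\ee
In the original units, this line can be made as flat and as low as we please
by increasing $b$ and $k$. The estimates involve the quantities
\be
j=\frac{J+1}{\sigma},\qquad \Phi(j)=\frac{j^2}{\log(1/j)} .
\ee

\subsection{A positive background}
The background is a finite sum of subtracted Veneziano terms,
\be
U=\sum_r D_s^kD_t^k\,\frac{\Gamma(-s)\Gamma(-t-r)}{\Gamma(-s-t-r)} .
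\ee
Here $r\in[0,1)$ runs over the $b$ values for which the points $t=n-r$ are
poles of $B$. The subtraction point $\mu\in(4m^2,1)$ avoids all poles.

The subtractions remove the levels $n<k$, and leave spins at most $n-k$ at the
others. At fixed $t$, Stirling's formula gives
\be
U=O\big(|s|^{\max\{\alpha_0(t),-1\}}\big),
\label{Ugrowth}
\ee
and likewise with $s\leftrightarrow t$. Before the subtractions, each surviving
residue in either channel has the form
\be
R(\tau)=\frac1{n!}\prod_{i=1}^n(\tau+r'+i),\qquad
\tau=\frac{\sigma(z-1)}2 ,
\label{Vres}
\ee
with $0\le r'<1$ and $n-3/2<\sigma\le n$.

We use the following result of Arkani-Hamed, Eberhardt, Huang and Mizera
\cite{AEHM}, which is the positivity of the open superstring residues in six
dimensions. For every $n$, the product $\prod_{i=1}^n[(n+1)(z'-1)/2+i]$ is a
non-negative combination of the Gegenbauer polynomials $C_J^{3/2}(z')$.

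Eq.~(\ref{Vres}) corresponds to $z'=\lambda z+1-\lambda+2r'/(n+1)$, with
$\lambda=\sigma/(n+1)<1$. The last term is a positive shift. It preserves
positivity, since derivatives of Gegenbauer polynomials are non-negative
combinations of them. The substitution $z'=\lambda z+1-\lambda$ restricts a
positive definite function on $S^4$ to a two-sphere inside it. By Schoenberg's
theorem \cite{S42}, the result has non-negative Legendre coefficients. The
subtractions preserve this property, so $U$ is ghost-free.

We also need a lower bound on its partial waves. Let $\ell=\log(1/j)\ge5$, and
choose
\be
\tau=1+\frac{16\sigma j^2}{\ell^2}=\sigma\sinh^2\frac\chi2 ,
\ee
so that $z=\cosh\chi$. Then $\tau\le2j\sigma$ and
$J\chi\le2j\sqrt{\sigma\tau}\le\tau\ell/2$. Comparing the logarithm of the
product (\ref{Vres}) with integrals gives, for $\tau'\ge1$,
\be
\tau'\log\frac{\sigma}{3\tau'}\ \le\ \log\frac{R(\tau')}{R(0)}\ \le\
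\tau'\Big[1+\log\Big(1+\frac n{\tau'}\Big)\Big].
\ee
The lower bound gives $R(\tau)\ge2R(0)e^{J\chi}$. Since
$P_l(\cosh\chi)\le e^{l\chi}$, the spins above $J$ supply at least half of
$R(\tau)$. The upper bound gives $R(5\tau)\le R(0)e^{20\tau\ell}$.

The point $z=\cosh2\chi$ corresponds to $\sigma\sinh^2\chi\le5\tau$, and
$P_l(\cosh\chi)^2\le P_l(\cosh2\chi)$. The Cauchy--Schwarz inequality,
used as in the Paley--Zygmund argument, and $R(0)\ge1$ now give
\be
\sum_{l>J}c_l\ \ge\ \frac{R(\tau)^2}{4R(5\tau)}\ \ge\ e^{-20\tau\ell}
\ \ge\ \sigma^{-20}e^{-320\,\sigma\Phi(j)} .
\label{PZ}
\ee

By eq.~(\ref{tail}), $k$ subtractions turn the sum over $l>J+k-1$ into a lower
bound for the single coefficient of spin $J$. This replaces $j$ in
eq.~(\ref{PZ}) by at most $\max(2j,2k/\sigma)$. For $j\le e^{-6}$ we have
$\Phi(2j)\le5\Phi(j)$, while $\sigma\Phi(2k/\sigma)\le1$ at large $\sigma$.
Each of the $2k$ subtractions costs one power of $\sigma$. Hence there are
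constants $\sigma_0$ and $C$ such that, at every pole of $U$ with
$\sigma\ge\sigma_0$,
\be
c_J(U)\ \ge\ C^{-1}\sigma^{-K_0}\,e^{-C_0\sigma\Phi(j)}
\qquad (j\le e^{-6}),
\label{lower}
\ee
where $K_0=20+2k$ and $C_0=1600$. It is important that $C_0$ is an absolute
constant.

\subsection{The partial waves of $B$}
The remaining parameters of eq.~(\ref{B}) are now fixed as
\be
a=\frac1{16C_0},\qquad \gamma_1=-K_0-3,\qquad K=2K_0+6 .
\label{param}
\ee
The poles of $B$ in $s$ then lie at positive integers. Taking $\sigma_0>k$,
every pole of $B$ with $\sigma\ge\sigma_0$, in either channel, is also a pole
of $U$.

In the appendix we prove the following bound for low spins. There is a number
$j_1\le e^{-7}$, independent of $p$, such that for every sufficiently small
$p$ and in both channels
\be
c_J(B)\ \ge\ -C_p\,\sigma^{-K_0-1}e^{-C_0\sigma\Phi(j)}
\qquad(j\le j_1).
\label{neg}
\ee
The constant $C_p$ may depend on $p$. We enlarge $\sigma_0$, if necessary, so
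that $\sigma_0\ge e^7$. We now show that the other partial waves have the right
sign when $p$ is small:
\be
\hat c_J(B)\ \ge\ 0\qquad\hbox{if }\ \sigma\le\sigma_0\ \hbox{ or }\ j\ge j_1 .
\label{pos}
\ee

It is enough to prove that the coefficient of $\nu^J$ in eq.~(\ref{res}) is
positive for all $J\le n$ in this range. The argument uses no special values of
the parameters, and so covers both channels. In the range considered,
$n+1+|\sigma|\le C_1(J+2)$ with $C_1$ independent of $p$.

Take $\zeta=\zeta_1$ as the integration variable. On any fixed disc
$|\zeta|\le\varrho'<1$,
\be
y=\frac{4bp^2\zeta}{1-\zeta}\,[1+O(p)],\qquad
\rho\,\zeta_2^{-\gamma_2}\frac{dv}{d\zeta}=\frac{2p}{(1-\zeta)^2}\,[1+O(p)] .
\ee
Since $e^{ty}=e^{-\sigma y/2}e^{\nu y/2}$, the coefficient of $\nu^J$ is a
positive multiple of $h_{n-J}$, where
\be
\sum_ih_i\zeta^i=(1-\zeta)^{-J-2}e^{\Psi(\zeta)},\qquad \Psi(0)=0,\qquad
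|\Psi|\le Cp\,(J+2).
\ee
Writing $(1-\zeta)\Psi'=\sum_l\psi_l\zeta^l$, we have the recurrence
\be
(i+1)h_{i+1}=(i+J+2)h_i+\sum_{l=0}^i\psi_l\,h_{i-l}.
\ee
Put $1/\varrho=1+1/(4C_1)$ and take $\varrho'>\varrho$. For small $p$, Cauchy's
estimate gives $\sum_l|\psi_l|\varrho^l\le(J+2)/4$. Suppose that
$0<h_{l-1}\le\varrho h_l$ for all $l\le i$, where $i<n$. Then
\be
(i+1)h_{i+1}\ \ge\ \Big(i+1+\frac{J+2}4\Big)h_i\ \ge\ \frac{i+1}{\varrho}\,h_i .
\ee
Starting from $h_0=1$, induction gives $h_i>0$ for all $i\le n$. This proves
eq.~(\ref{pos}).

\section{Leading trajectories for two flavors}
Fix a value of $p$ for which eqs.~(\ref{neg}) and (\ref{pos}) hold. By
eq.~(\ref{lower}), the sum $B+GU$ is ghost-free for a sufficiently large
constant $G$. The integer part of the intercept is adjusted by defining
\be
T=D_s^{|d|}(B+GU)\quad(d\le0),\qquad\qquad T=(s-u)B+GU\quad(d=1).
\label{T}
\ee

In the first case $T$ is ghost-free, because the poles in $s$ lie above $\mu$
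and the poles in $t$ are positive.

In the second case the factor $s-u$ equals $\nu$ at a pole in $t$, and
$s+(\sigma+\nu)/2$ at a pole in $s$. It therefore combines
$c_{J-1},c_J,c_{J+1}$ with non-negative coefficients of order $\sigma$. A shift
of $J$ by one changes $\sigma\Phi(j)$ by a bounded amount. Negative partial
waves can occur only for $\sigma>\sigma_0$ and $j\le j_1+1/\sigma\le e^{-6}$.
The extra power of $\sigma$ was allowed for in eq.~(\ref{neg}), so a large $G$
again removes them.

At $bt+\gamma_2-1=n$, the part of $T$ which comes from $B$ has highest spin
$n+d=\alpha(t)$, with a positive coefficient. The pole disappears if $n+d<0$.
The poles in $s$, and the states coming from $U$, have spin at most
$\alpha_0$.

By eqs.~(\ref{regge}) and (\ref{Ugrowth}), at large $s$ the amplitude $T$ is a
non-zero multiple of $(-s)^{\alpha(t)}$, up to lower powers and terms of order
$|s|^{\max\{\alpha_0(t),-1\}}$. For $d<0$ the coefficient has poles at some
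negative integer values of $\alpha(t)$. They cancel in the full amplitude, so
by the maximum principle they do not affect the bound $O(1/|s|)$ for
$\alpha(t)<-1$. At large $t$ we have $T=O(|t|^{\max\{\alpha_0(s),-1\}})$, by
the symmetry of $B$ and eq.~(\ref{param}).

Now let two trajectories $\alpha_1$ and $\alpha_2$ be given. We construct $T_1$
and $T_2$ for them separately. Their auxiliary lines are chosen to lie strictly
below both trajectories at all non-negative arguments. The amplitude
\be
A(s,t)=T_2(s,t)+T_1(t,s)
\label{A}
\ee
is a sum of two ghost-free terms, so no state can cancel. We have proved the
following result.

\medskip\noindent
{\bf Theorem.} {\em Let $m\ge0$, and let $\alpha_1(s)$ and $\alpha_2(t)$ be
linear functions with arbitrary positive slopes and non-integer intercepts
smaller than one. There is a ghost-free dual amplitude $A(s,t)$, with all poles
at positive squared masses, which has the following properties.}

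{\em (i) Every resonance of mass $M$ and spin $J$ in channel $i$ satisfies
$J\le\alpha_i(M^2)$. For each integer $J\ge0$ with $J>\alpha_i(0)$, there is a
resonance of spin $J$ with $\alpha_i(M^2)=J$.}

{\em (ii) Let $t$ be real and not a pole, and let $s\to\infty$ along any ray
other than the positive real axis. Then}
\be
A\simeq\beta(t)\,(-s)^{\alpha_2(t)}\ \ \hbox{if }\alpha_2(t)>-1,\qquad
A=O(1/|s|)\ \ \hbox{if }\alpha_2(t)<-1 ,
\label{growth}
\ee
{\em where $\beta(t)\ne0$. The corresponding statement holds for large $t$ at
fixed $s$, with $\alpha_1(s)$.}
\medskip

The theorem applies to any two of the hidden flavor trajectories of \cite{FS},
which are listed in Table I. The first two lines follow from eq.~(\ref{FS})
with $\tilde m=0$ and $1$ GeV. The last two are taken from Table II of that
paper.

\begin{center}
\begin{tabular}{|l||r|c|c|r|r|}
\hline
Flavor & $\alpha(0)$ & $\alpha'$ (GeV$^{-2}$) & $\gamma_2$ & $d$ &
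$t_{-1}$ (GeV$^2$)\\ \hline\hline
light     & $0.57$  & 0.90 & 0.57 & $1$  & $-1.7$\\
$s\bar s$ & $-0.43$ & 0.75 & 0.57 & $0$  & $-0.76$\\
$c\bar c$ & $-2.83$ & 0.40 & 0.17 & $-2$ & $4.6$\\
$b\bar b$ & $-9.67$ & 0.12 & 0.33 & $-9$ & $72$\\ \hline
\end{tabular}
\vskip3mm
Table I: {\em Trajectories, the parameters used in eq.~(\ref{T}), and the point
where $\alpha(t_{-1})=-1$.}
\end{center}

The planar amplitude for $D^+\bar D^0\to D^+\bar D^0$ has light mesons in the
$s$ channel and charmonium in the $t$ channel. Taking $m=m_D$ realizes both
trajectories in one ghost-free amplitude, with a slope ratio of $2.25$. The
light resonances below the $D\bar D$ threshold are included. For $B\bar B$
scattering the ratio is $7.5$.

\section{The space-like region}
In eq.~(\ref{growth}) the linear trajectory ceases to control the amplitude at
$J=-1$. For intercepts below $-1$ no other construction can avoid this. The
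argument is of the kind used by Jin and Martin \cite{JM} to obtain lower bounds
from positivity. We have to allow for the poles below threshold, whose residues
can be negative at $t=0$.

Let $A$ be any ghost-free dual amplitude with $s$ channel resonances of
unbounded spin. Suppose that its growth is bounded by $|s|^{\alpha(t)}$ near
$t=0$, with $\alpha(0)<-1$. For a sufficiently small $t_0>0$, we then have
$A=o(1/|s|)$ and
\be
A(s,t)=\sum_n\frac{R_n(t)}{s_n-s},\qquad -t_0\le t\le t_0 .
\ee
For $s_n>4m^2$ the residue is a non-negative sum of the polynomials
$P_J(1+2t/\sigma)$. All its Taylor coefficients in $t$ are therefore
non-negative. Letting $s\to-\infty$ at $t=t_0$, monotone convergence shows that
$\sum_nR_n(t_0)$ is finite. Dominated convergence then gives
\be
\lim_{s\to-\infty}(-s)A(s,t)=Z(t)\equiv\sum_nR_n(t),
\label{Z}
\ee
with $Z$ analytic for $|t|<t_0$.

The finitely many poles with $s_n\le4m^2$ contribute only a polynomial to $Z$.
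Beyond its degree, every Taylor coefficient of $Z$ is strictly positive,
because the spins are unbounded. Thus $Z$ has only isolated zeros, which
contradicts $A=o(1/|s|)$.

The derivation of eq.~(\ref{Z}) used only $A=O(1/|s|)$. Hence any such
amplitude which obeys this weaker bound on $[-t_0,t_0]$ falls exactly as $1/s$
in the interior, apart from isolated values of $t$. In particular,
eq.~(\ref{A}) attains the fastest decrease allowed near $t=0$.

By Table I, the light and $s\bar s$ trajectories can control the amplitude over
a range of space-like $t$. The linear charmonium and bottomonium trajectories
cannot control the planar elastic amplitude near $t=0$, where the exponent is
at least $-1$.

The production cross sections of \cite{FS} are suppressed by the power
$1-2\alpha(0)$, which is $6.7$ for charmonium and $20$ for bottomonium. If the
singularity at $J=-1$ also couples to these inclusive reactions, the asymptotic
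power is at most $3$. We have not shown that it does. The argument does not
apply to $D$ exchange, for which the direct channel has no positivity. It
therefore leaves untouched the comparison with charm production made in
\cite{FS}.

\section{Conclusions}
We have examined the two hypotheses behind eq.~(\ref{FS}) for hidden flavor
trajectories. The first, linearity with flavor dependent slopes, is compatible
with duality and with positivity at all masses and spins. The equality of
slopes found in the Veneziano formula does not follow from these four-point
requirements, and neither does any bound on their ratio. The second hypothesis,
the linear continuation, can hold wherever $\alpha(t)>-1$. It fails near $t=0$
in the elastic amplitudes in which heavy quarkonium is exchanged.

The result is an existence theorem, and it does not improve the numerical fit
in eq.~(\ref{FS}). The couplings along the leading trajectories decrease
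rapidly with spin and have not been adjusted to data. The amplitude also
contains heavy states of low spin, and we have not shown that they are
necessary. Open flavor channels, finite widths and the factorization of
amplitudes with more than four mesons have not been treated. Any derivation of
a universal slope must use information beyond the requirements of section two,
and higher point factorization is a natural place to look for it.

\vskip10mm
\begin{center}{\Large\bf Appendix}\end{center}
\begin{center}{\large\bf Contour estimates for the low spins}\end{center}

Here we prove eq.~(\ref{neg}). The formulas are written for a pole in $s$. Those
for a pole in $t$ follow by interchanging $(a,\gamma_1)$ and $(b,\gamma_2)$.
Constants denoted by $C$ do not depend on $p$, $\sigma$ or $J$, while $C_p$ may
depend on $p$. We take $p$ small, and then $\sigma$ large, since finitely many
levels can be absorbed into $C_p$.

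Projecting eq.~(\ref{res}) onto $P_J$ gives
\be
c_J=\frac{2J+1}{2\pi ia}\oint dv\,\rho\,\zeta_1^{-\gamma_1}\zeta_2^{-\gamma_2}
e^{sx}E_J\Big(\frac{\sigma y}2\Big),\qquad
E_J(Y)=\frac12\int_{-1}^1dz\,P_J(z)\,e^{Y(z-1)} .
\label{cJ}
\ee

\paragraph{A pointwise bound.}
Only the Chebyshev terms of $e^{Y(z-1)}$ of degree at least $J$ contribute to
$E_J$. Bounding them on the ellipse $z=\cosh(\chi+i\theta)$ gives, for every
$\chi>0$,
\be
|E_J(Y)|\le\frac{2e^{-J\chi}}{1-e^{-\chi}}
\exp\Big[-\Re Y+\sqrt{(\Re Y)^2+|Y|^2\sinh^2\chi}\,\Big].
\ee
Let $\bar x=\max\{\Re x,\Re(x-y)\}$. Suppose that $h\ge0$ and $N\ge j$ satisfy
$|y|^2\le N(|\Re y|+h)$. The square root is then at most
$\frac\sigma2(|\Re y|+h+\frac N2\sinh^2\chi)$. Choosing $\chi=j/N\le1$, we find
\be
\big|e^{\sigma x}E_J(\sigma y/2)\big|\le
CN\sigma\exp\Big[\sigma\Big(\bar x+\frac h2\Big)-\frac{\sigma j^2}{2N}\Big].
\label{point}
\ee

\paragraph{The circle.}
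Let $\Gamma$ be the circle
\be
\Re v=\kappa p\,\Delta,\qquad \Delta=|v|^2-v_c^2 ,
\ee
where $\kappa>0$ is small and depends only on $a$ and $b$. It passes through
$\pm iv_c$, and meets the real axis near $-\kappa pv_c^2$ and near
$1/(\kappa p)$. The only singular points inside it are $p$ and $1/p$. The
contour in eq.~(\ref{cJ}) can thus be deformed into $\Gamma$ together with a
loop around the part of the cut $v\ge1/p$ which lies inside $\Gamma$.

On $\Gamma$ we have
\be
\Re x=a\artanh A_1-L\Re g,\qquad \Re y=b\artanh A_2-L\Re g,
\ee
\be
A_1=\frac{2\kappa p^2\Delta}{|v|^2+p^2},\qquad
A_2=\frac{2\kappa p^2\Delta}{1+p^2|v|^2}.
\ee
For small $\kappa$, both $|A_i|$ are at most $1/2$. Moreover $|g|\le C$,
$\Re g\ge\min(a,b)-O(p)$ and $A_1\le2\kappa p^2$. Therefore $\Re x\le-p^2/C$.

The definition of $v_c$ gives the identity
\be
Q\equiv bA_2-aA_1=\frac{b-ap^2}{2\kappa p^2}\,A_1A_2\ \ge0 .
\ee
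The difference $\artanh A-A$ has the sign of $A$ and modulus at most $|A|^3/2$.
For $\Delta>0$, this gives $\Re(x-y)\le-Q+aA_1^3/2$, where $A_1\le CA_2$ and
$A_1\le Cp^2$. For $\Delta<0$, it gives $\Re(x-y)\le-Q+b|A_2|^3/2$, where
$|A_2|\le C|A_1|$ and $|A_2|\le Cp^2$. In both cases the cubic term is
$O(p^4Q)$. Thus $\Re(x-y)\le-Q/2$, and $\bar x\le-\Delta^2/C_p$.

Next, $|y|\le Cp(1+|v|)$ on $\Gamma$. Since $p|v|\le2/\kappa$, the formula for
$\Re y$ gives $p^2(1+|v|^2)\le C(|\Re y|+p^2)$. We also have
$|\Re y|+|\bar x|\ge|\Re x|\ge p^2/C$. Hence eq.~(\ref{point}) applies with
$h=-\bar x$ and with a value $N_\Gamma$ of $N$ independent of $p$.

Finally, $v^2+v_c^2=\Delta(2\kappa pv-1)$ on $\Gamma$, so that
$|\rho|\le C_p|\Delta|^K$. The circle therefore contributes at most
\be
C_p\,\sigma^{2-K/2}e^{-\sigma j^2/(2N_\Gamma)}
\ee
to $|c_J|$. By eq.~(\ref{param}) this has the size allowed in eq.~(\ref{neg}),
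in both channels, once $\log(1/j_1)\ge2N_\Gamma C_0$.

\paragraph{The loop.}
Put $q=1/(pv)$ and $\xi=x/(2ap^2)$. For $|q|\le3$ we have
$\xi=(q-1)[1+O(p)]$, while $\zeta_2=(q-1)/(q+1)$. In the variable $\xi$, the
loop is a Hankel contour with the standard orientation, whose ends lie at
$q\approx\kappa$. For $|\xi|\le1/2$,
\be
y=b\,[-\log\xi+\omega_2(\xi)],\qquad
-\rho\,\zeta_1^{-\gamma_1}\zeta_2^{-\gamma_2}\frac{dv}{d\xi}
=p\,\xi^{-\gamma_2}e^{\omega_1(\xi)} .
\label{local}
\ee
The functions $\omega_i$ are analytic, real for real $\xi$, and bounded
uniformly in $p$. We write $e^{sx}=e^{S\xi}$, with $S=2ap^2s$.

Take the loop to consist of a circle $|\xi|=\xi_*\le1/2$ and the two sides of
the cut. On it $1/C\le\Re y\le b\log(1/\xi_*)+C$ and $|\Im y|\le C$. We may use
eq.~(\ref{point}) with $h=0$ and $N=b\log(1/\xi_*)+C$. The contribution of the
loop to $|c_J|$ is at most
\be
C_p\,N\sigma^2e^{-\sigma j^2/(2N)}\int|\xi|^{-\gamma_2}e^{S\Re\xi}\,|d\xi| .
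\label{loop}
\ee

For a pole in $t$, the parameters $b,\gamma_2$ in this bound become
$a,\gamma_1$, with $\gamma_1<0$. Choose $\xi_*=j^3$. The integral is at most
$C_p\sigma^{\gamma_1-1}e^{2\sigma j^3}$. For small $j_1$ we have
$N\le4a\log(1/j)\le C\sigma$. The bound becomes
\be
C_p\,\sigma^{\gamma_1+2}\exp\Big[2\sigma j^3-\frac{\sigma\Phi(j)}{8a}\Big].
\ee
Since $1/(8a)=2C_0$ and $\gamma_1+2=-K_0-1$, this proves eq.~(\ref{neg}) in the
$t$ channel.

For a pole in $s$, consider first $j\ge\epsilon p$. The constant $\epsilon>0$
is independent of $p$ and is fixed below. Because $\xi_*N\to0$ as $\xi_*\to0$,
we can choose $\xi_*$ independently of $p$ so that
$S\xi_*\le\sigma j^2/(4N)$. Eq.~(\ref{loop}) is then at most
$C_p\sigma^2e^{-\sigma j^2/(4N)}$. For small $j_1$, half of this exponent
exceeds $C_0\sigma\Phi(j)$. The other half is at least
$\sigma\epsilon^2p^2/(8N)$, which overcomes any power of $\sigma$. Thus
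eq.~(\ref{neg}) holds in this range also.

\paragraph{The sign of the loop for $j<\epsilon p$.}
In the remaining range the loop need not be small, and we show that its main
part is positive. The modified spherical Bessel function in $E_J$ is
elementary:
\be
2YE_J(Y)=\Theta_J(Y)-(-1)^Je^{-2Y}\Theta_J(-Y),
\label{EJ}
\ee
\be
\Theta_J(Y)=\sum_{i=0}^J\frac{(J+i)!}{i!\,(J-i)!}\,(-2Y)^{-i}
=\prod_{i=1}^J\Big(1-\frac{Y_i}Y\Big),\qquad \sum_iY_i=\frac{J(J+1)}2 .
\ee

The zeros satisfy $|Y_i|\le2J$. To see this, note that $f=e^Y\Theta_J$ obeys
$f''=[1+J(J+1)/Y^2]f$. Multiply by $\bar f$ and integrate along the ray from
$Y_i$ in the direction $e^{\pm3\pi i/4}$, with the sign of $\Im Y_i$. This gives
$\int\Re[1+J(J+1)/Y^2]\,|f|^2|dY|=0$. Along the ray $|Y|\ge|Y_i|/\sqrt2$, so
the equality is impossible if $|Y_i|^2>2J(J+1)$. It follows that, for
$|Y|\ge4J$,
\be
(\log\Theta_J)'=\frac{J(J+1)}{2Y^2}\Big[1+O\Big(\frac J{|Y|}\Big)\Big],\qquad
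(\log\Theta_J)''=O\Big(\frac{J(J+1)}{|Y|^3}\Big).
\label{logT}
\ee

Put $\eta=\log\xi$, and work in the region $|\xi|\le\xi_1$, $|\Im\eta|<\pi$.
Let $\delta$ denote bounds which tend to zero with $\xi_1$, uniformly in
$p,\sigma,J$. Up to a positive factor, the first term of eq.~(\ref{EJ}) gives
the integral
\be
\frac1{2\pi i}\int d\xi\;\xi^{-\gamma_2}e^{S\xi-H(\eta)},\qquad
H=\log y-\log\Theta_J(\sigma y/2)-\omega_1 .
\label{main}
\ee
By eqs.~(\ref{local}) and (\ref{logT}),
\be
H'=\lambda\,[1+O(\delta)]+O(\delta),\qquad H''=O(\delta)(1+|\lambda|),\qquad
\lambda(\eta)=\frac{J(J+1)}{\sigma b\,\eta^2}.
\ee

We look for a real point $\xi_0=e^{\eta_0}$ at which
\be
S\xi_0=\gamma_2+H'(\eta_0)\equiv\Lambda .
\ee
As $\xi_0\to0$, the left side tends to zero and the right side to $\gamma_2>0$.
At $\xi_0=\xi_1/10$, the left side is at least $ap^2\sigma\xi_1/5$ and the
right side is at most $2+2\sigma\epsilon^2p^2/b$. We fix
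$\epsilon^2=ab\xi_1/20$. For large $\sigma$ there is then a solution with
$\xi_0<\xi_1/10$. For small $\xi_1$ it satisfies
$\Lambda\ge[\gamma_2+\lambda(\eta_0)]/2$.

Now use the steepest descent path of Hankel's integral for $1/\Gamma$:
\be
\xi=\xi_0w,\qquad w=\frac{\theta\,e^{i\theta}}{\sin\theta},\qquad
w-\log w=1-\Omega(\theta).
\ee
Here $\Omega=1-\theta\cot\theta+\log(\theta/\sin\theta)$ is real and positive
for $0<|\theta|<\pi$. It behaves as $\theta^2/2$ near zero, and as $|w|$ near
$\pm\pi$. We follow the path until $|\xi|=\xi_1$.

Let $W$ be the difference between $H$ and its linear approximation at
$\eta_0$. On the segment from $\eta_0$ to $\eta_0+\log w$ we have
$|\lambda|\le\lambda(\eta_0)(1+|\log w|)^2$. Therefore
\be
|W|\le C\delta\,\Lambda\,|\log w|^2(1+|\log w|)^2\le C\delta\,\Lambda\,\Omega .
\ee
Up to a positive factor, eq.~(\ref{main}) becomes
\be
\frac1{2\pi i}\int dw\;e^{-\Lambda\Omega}\,e^{-W},
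\ee
which is real by symmetry. Since $\Im w=\theta$, its value at $W=0$ is
\be
\frac1{2\pi}\int d\theta\,e^{-\Lambda\Omega}\ \ge\ \frac{\Lambda^{-1/2}}{C}.
\ee
Here we used $\Lambda\ge\gamma_2/2$ and the fact that the path includes
$|\theta|\le\pi/2$. The factor $e^{-W}$ changes this value by at most
\be
C\delta\int|dw|\,e^{-\Lambda\Omega/2}\ \le\ C\delta\,\Lambda^{-1/2}.
\ee
These constants do not depend on $\xi_1$. The integral is therefore positive
when $\xi_1$ is small enough, and this fixes $\xi_1$.

Two contributions remain. The first is the second term of eq.~(\ref{EJ}) on the
same path. There $\Re y\ge b$, $|e^{S\xi}|\le e^{O(p^2\sigma)}$ and
$|\Theta_J(-Y)|\le e^{2J^2/|Y|}$, so it is at most $C_pe^{-\sigma b/2}$.

The second is the rest of the loop, which consists of two arcs of $|\xi|=\xi_1$
and the two sides of the cut. At the ends of the steepest descent path
$|w|\ge10$, so $\Re\xi\le-\xi_1/2$ on all these pieces. We also have $\Re y>0$,
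and hence $|E_J|\le1$. They contribute at most $C_p\,\sigma e^{-a\xi_1p^2\sigma}$.

For small $p$ and $j<\epsilon p$ we have $C_0\Phi(j)\le a\xi_1p^2/2$. Both
contributions are thus within the bound of eq.~(\ref{neg}), and the proof is
complete.

\end{document}
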